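\documentclass[12pt]{article}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newcommand{\var}{\operatorname{var}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\one}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\begin{document}

\title{Quadratic Voting Halves the Expected Margin:\\ The Exact Limiting Inefficiency,\\ without Smoothing or Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In Quadratic Voting (QV), each of $N$ voters pays $v^2$ to cast $v$ votes on a binary question. Lalley and Weyl proved that the symmetric equilibria of a smoothed version of QV are asymptotically efficient when all values come from one fixed bounded distribution. We determine the outcome of every Bayes--Nash equilibrium, with or without smoothing, uniformly over independent, non-identical value distributions that satisfy a dispersion condition. If $U$ is the sum of the values, QV selects the sign of $U-\frac12EU$. The error probability is at most $C\exp(-c\log^2R/\log N)$, where $R$ compares the aggregate stake with the largest individual stake, and this bound is sharp up to the constants. Consequently unsmoothed QV is asymptotically efficient for every fixed distribution with more than two moments. Efficiency is not uniform, however: the worst limiting inefficiency is an explicit constant, about $4.4\%$. Without the dispersion condition the inefficiency can tend to $100\%$.
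\end{abstract}

\section{Introduction}

Suppose that $N$ people must adopt one of two alternatives, $+1$ or $-1$. Person $i$ gains $u_i$ from the first and $-u_i$ from the second, and only she knows $u_i$. The utilitarian choice is the sign of $U=\sum_iu_i$. Under \emph{Quadratic Voting} (QV) she submits a real number $v_i$ and is charged $v_i^2$, and the group adopts the sign of $V=\sum_iv_i$. Weyl (2012) proposed this mechanism, following work on quadratic pricing by Groves and Ledyard (1977) and Hylland and Zeckhauser (1980), and conjectured that it is asymptotically efficient. Goeree and Zhang (2017) independently proposed a variant.

The closest earlier result is that of Lalley and Weyl (2019, Theorems 1 and 2). They replace the sign of $V$ by a smooth function of $V$ and draw all values from a fixed smooth, positive density on a bounded interval. They then prove that the expected inefficiency of symmetric pure equilibria tends to zero. They point out that their theorems do not cover the unsmoothed mechanism. Their proofs treat zero and nonzero mean separately, and so leave out the elections in which one side is favored but not certain to deserve victory.

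Later work has extended the theory in other directions. Eguia and Xefteris (2021) characterize the choice rules implemented by general vote costs. Eguia et al.\ (2023) allow several alternatives, with a logit outcome function, symmetric equilibria, and a fixed distribution whose coordinate means are distinct. Monroe and Waggoner (2024) give non-asymptotic welfare bounds for the logit mechanism under complete information. Weyl (2017) and Chandar and Weyl (2019) study aggregate uncertainty and finite populations by heuristic and numerical methods. Reviewing that evidence, Lalley and Weyl report knowing of no example with a loss above $10\%$.

This paper makes three contributions.

(1) It proves that in every equilibrium QV approximately selects $\sgn(U-\frac12EU)$. The mechanism may be unsmoothed, the voters may have different distributions, and the equilibrium may be mixed and asymmetric. The efficiency theorems of Lalley and Weyl are special cases, and so is Weyl's conjecture for distributions with more than two moments.

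(2) It computes the limiting inefficiency over the whole range from a dead heat to a landslide. The inefficiency vanishes at the two ends and nowhere in between. The cause is an \emph{underdog effect}: voters on the trailing side are more likely to be pivotal. Such effects are familiar from costly voting (Levine and Palfrey, 2007), and Weyl (2017) discusses one for QV under aggregate uncertainty.

(3) It shows that the error bound is sharp and that neither of the two hypotheses on the values can be dropped. In particular, it is not enough that each voter's stake be negligible.

\section{Statement of Main Results}

\subsection{Model Assumptions}

The values $u_1,\dots,u_N$, $N\ge2$, are independent and have finite variances. Their distributions are common knowledge. We write
\[
U=\sum_iu_i,\qquad M=EU,\qquad \Sigma^2=\var U,
\]
and assume $E|U|>0$. Voter $i$ receives $u_i\Psi(V)-v_i^2$. The \emph{payoff function} $\Psi$ is of one of two kinds.
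\begin{itemize}
\item \emph{Unsmoothed:} $\Psi=\sgn$, with $\sgn0=0$. We then set $\delta=0$ and $K=1$.
\item \emph{Smoothed:} for some $\delta>0$, $\Psi$ is odd, nondecreasing, concave on $[0,\infty)$, equal to $1$ on $[\delta,\infty)$, and Lipschitz with constant $K/\delta$.
\end{itemize}
The second class contains all the payoff functions of Lalley and Weyl. In both cases $\Psi(x)=E\sgn(x-\eta)$ for a symmetric random variable $\eta$ with $|\eta|\le\delta$, which we take independent of everything else.

An \emph{equilibrium} is a family of independent pairs $\omega_i=(u_i,v_i)$ such that, almost surely, $v_i$ maximizes
\[
v\mapsto u_iG_i(v)-v^2,\qquad\text{where } G_i(v)=E\Psi\Big(v+\sum_{j\ne i}v_j\Big).
\]
This covers all mixed and asymmetric Bayes--Nash equilibria. As in Lalley and Weyl, payments are treated as transfers, and the \emph{expected inefficiency} is
\[
EI=\frac12-\frac{E[U\Psi(V)]}{2E|U|}\in[0,1].
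\]
A coin toss has $EI=\frac12$.

Our bounds involve two features of the values. The first is the \emph{effective size}
\[
R=\frac{E|U|}{\delta^2+(E\max_iu_i^2)^{1/2}}\le N .
\]
The second is the constant $a\in(0,1]$ in the \emph{dispersion condition}
\begin{equation}\label{D}\tag{D}
\sum_iE|u_i-Eu_i|\ge a\sqrt N\,\Sigma .
\end{equation}
This says that the variance is not carried only by a small fraction of the voters or by rare events. It does not restrict the means, and it holds under complete information. For identically distributed values, one can take $a$ to be the ratio of the mean absolute deviation to the standard deviation. For values in $[-1,1]$ with average variance at least $\sigma_0^2$, one can take $a=\sigma_0/2$.

\subsection{Existence of Equilibria}

The unsmoothed game is discontinuous, so existence requires an argument.

\begin{proposition}\label{prop:exist}
The smoothed game always has an equilibrium. The unsmoothed game has one if at least two of the values have densities that are bounded away from zero in a neighborhood of $0$.
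\end{proposition}

The proof is in Appendix~\ref{app:exist}.

\subsection{Rationale for the Factor One Half}\label{ssec:rationale}

The following computation for $\Psi=\sgn$ is only heuristic. Let $p$ be the density of $V$ at $0$, and let $ph_i$ be the same density conditional on $\omega_i$. The first-order condition is $v_i=pu_ih_i$. By Bayes' rule, conditioning on a tie multiplies the law of $\omega_i$ by $h_i$. Hence
\[
0=E[V\mid V=0]=\sum_iE[v_ih_i]=p\sum_iE[u_ih_i^2].
\]
If the $h_i$ are close to $1$, then $h_i^2\approx2h_i-1$, and the identity becomes $2EV\approx pM$. The fluctuations of $V$, on the other hand, are approximately those of $pU$. Thus $V\approx p(U-M/2)$.

\subsection{Main Results}

\subsubsection{The outcome and its inefficiency}

\begin{theorem}\label{thm:main}
Assume \eqref{D} and $R\ge1$. There are constants $C,c>0$, depending only on $a$ and $K$, such that in every equilibrium
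\begin{equation}\label{eq:main}
E\,\Big|\Psi(V)-\sgn\Big(U-\frac M2\Big)\Big|\le C\exp\Big(-c\,\frac{(\log R)^2}{\log N}\Big).
\end{equation}
\end{theorem}

Let $Z$ be standard normal, with density $\phi$ and distribution function $\Phi$. Define $\Lambda(\infty)=0$ and, for $0\le\theta<\infty$,
\[
\Lambda(\theta)=\frac{E[Z+\theta;\,0<Z+\theta<\theta/2]}{E|Z+\theta|}
=\frac{\phi(\theta)-\phi(\theta/2)+\theta\,(\Phi(\theta)-\Phi(\theta/2))}{2\phi(\theta)+\theta\,(2\Phi(\theta)-1)} .
\]
This function vanishes only at $0$ and $\infty$. Numerically, its maximum is $\Lambda^*\approx0.044$, attained near $\theta=1.6$.

\begin{theorem}\label{thm:EI}
Under the hypotheses of Theorem~\ref{thm:main}, and with constants of the same kind, every equilibrium satisfies
\[
\big|EI-\Lambda(|M|/\Sigma)\big|\le C\exp\Big(-c\,\frac{(\log R)^2}{\log N}\Big).
\]
\end{theorem}

\begin{corollary}\label{cor:fixed}
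Fix a smoothed or unsmoothed $\Psi$.

(i) Suppose the values are drawn from a fixed distribution, not concentrated at $0$, with a finite moment of some order $q>2$. Then $EI=O(N^{-c})$ for some $c>0$, uniformly over all equilibria.

(ii) Along any sequence of equilibria with $a$ fixed and $\log R/\sqrt{\log N}\to\infty$, we have $\limsup EI\le\Lambda^*$. The bound is attained by identically and uniformly distributed values.
\end{corollary}

\begin{proof}
In (i), $R$ is at least a constant times $N^{1/2-1/q}$. The ratio $|M|/\Sigma$ is $0$, $\infty$, or a constant times $\sqrt N$, and $\Lambda(\theta)\le\Phi(-\theta/2)$. The bound in (ii) is immediate. For equality, shift the uniform distribution on $[-2,2]$ by the multiple of $N^{-1/2}$ that makes $M/\Sigma$ a maximizer of $\Lambda$. Equilibria exist by Proposition~\ref{prop:exist}.
\end{proof}

\subsubsection{Sharpness}

One might hope that $R\to\infty$ would suffice in Corollary~\ref{cor:fixed}(ii). It does not, even for symmetric equilibria with identical distributions. In fact the form of the bound \eqref{eq:main} is optimal.

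\begin{theorem}\label{thm:sharp}
Fix a smoothed or unsmoothed $\Psi$. Let $N$ be large and $(\log N)^2\le r\le N^{1/16}$. There are bounded, identically distributed values satisfying \eqref{D} with $a=\frac12$ and $r\le R\le r^2$, and a symmetric pure equilibrium in which
\[
E\,\Big|\Psi(V)-\sgn\Big(U-\frac M2\Big)\Big|\ge c\exp\Big(-4\,\frac{(\log R)^2}{\log N}\Big),
\]
where $c>0$ is absolute. If $\log r=o(\sqrt{\log N})$, then $EI\to\frac12$ in these equilibria.
\end{theorem}

Nor can \eqref{D} be dropped, even when $R$ is a power of $N$.

\begin{theorem}\label{thm:wrong}
Let $\Psi$ be a smoothed $C^2$ payoff function with $\Psi'$ strictly increasing on $[-\delta,0]$. There is a sequence of electorates with independent bounded values, $N\to\infty$ and $R\ge N^{1/150}$, having pure equilibria in which $EI\to1$.
\end{theorem}

\subsection{Proofs of the Main Results: Two Key Ideas}

Lalley and Weyl show that most voters (\emph{moderates}) agree about their pivotality, and then control the remaining \emph{extremists} by anti-concentration. We keep this outline and terminology, with different tools.

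\medskip\noindent\textbf{Consensus from entropy.} Conditioning on an event of probability $N^{-O(1)}$ changes the laws of independent variables by a total relative entropy of $O(\log N)$. This standard fact is also the basis of the proof of Chang's inequality by Impagliazzo, Moore and Russell (2014). We apply it to a near-tie of width $N^{-20}$. At that width finite differences can replace derivatives, so neither smoothness nor symmetry is needed.

\medskip\noindent\textbf{A balance law.} The identity in Section~\ref{ssec:rationale} says that $\sum_iE[v_i^2/u_i]=0$. An approximate version holds in every equilibrium. In a close election it yields the factor $\frac12$. In a lopsided one, where ties may be caused by extremists, we combine it with exponential tilting to show that the winning side is the right one.

\subsection{Plan of the paper}

Sections~\ref{sec:basic} and~\ref{sec:consensus} contain the necessary conditions and the consensus estimate. Section~\ref{sec:unbalanced} treats landslides. Sections~\ref{sec:prop}--\ref{sec:balanced} treat the remaining elections and complete the proofs of Theorems~\ref{thm:main} and~\ref{thm:EI}. Section~\ref{sec:examples} proves Theorems~\ref{thm:sharp} and~\ref{thm:wrong}.

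\subsection{Notation}

Multiplying the values by $\alpha^2$ and the votes by $\alpha>0$, and replacing $\Psi(x)$ by $\Psi(x/\alpha)$, preserves equilibria and the quantities $a,K,R,EI$. So does reversing all signs. In Sections~\ref{sec:basic}--\ref{sec:balanced} we fix an equilibrium and normalize so that
\[
\delta^2+(E\max_iu_i^2)^{1/2}=1,\qquad E|U|=R .
\]
The constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a$ and $K$. Put
\[
L=\log N,\qquad B=R^{1/10},\qquad t=N^{-20},\qquad \bar u_i=u_i\one\{|u_i|\le B\}.
\]
We may assume $\log R\ge C_0\sqrt L$ for a large constant $C_0$, chosen last, since otherwise Theorems~\ref{thm:main} and~\ref{thm:EI} are trivial. As $R\le N$, both $R$ and $N$ are then large. Also $L\le(\log R)^2$, so any fixed power of $L$ is small compared with any fixed positive power of $B$. A quantity is \emph{negligible} if it is $O(\exp(-c(\log R)^2/L))$ for some $c=c(a,K)>0$. Fixed negative powers of $R$ are negligible.

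\section{Nash Equilibria: Basic Properties}\label{sec:basic}

\subsection{The Aggregate Value}

\begin{lemma}\label{lem:U}
We have $\sum_iE[u_i^2;|u_i|>2]\le2$ and $|M|+\Sigma\asymp R$. There is a coupling of $U$ with $U^*=M+\Sigma Z$ such that $E|U-U^*|\lesssim1$. For $x>0$ we have $P\{|U^*-M/2|\le x\}\lesssim x/R$, and
\begin{equation}\label{eq:U}
P\{|U-M|\ge x\}\lesssim e^{-x^2/8\Sigma^2}+\frac1x,\qquad
P\{|U-M/2|\le x\}\lesssim\frac xR+\frac1x .
\end{equation}
\end{lemma}

\begin{proof}
With probability at least $\frac34$, all $|u_j|\le2$. Considering the disjoint events that $i$ is the only exception gives $1\ge E\max_ju_j^2\ge\frac34\sum_iE[u_i^2;|u_i|>2]$. Thus $U$ is a sum of independent terms bounded by $2$, plus a remainder of variance at most $2$. The $L^1$ Berry--Esseen bound (Appendix~\ref{app:BE}) gives the coupling, and hence $R\asymp|M|+\Sigma$.

If $\Sigma\ge|M|$, the density of $U^*$ is $O(1/R)$ everywhere. If $\Sigma<|M|$, it is $O(1/|M|)=O(1/R)$ within distance $|M|/4$ of $M/2$. This proves the bound for $U^*$, and \eqref{eq:U} follows by Markov's inequality.
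\end{proof}

\subsection{Necessary Conditions for a Nash Equilibrium}

For $d\neq0$ define
\[
k_d(x)=\frac{\Psi(x+d)-\Psi(x)}{2d},\qquad \pi_i^d=E[k_d(V)\mid\omega_i],\qquad p_d=Ek_d(V).
\]
We call $\pi_i^d$ the \emph{pivotality} of voter $i$ at scale $d$. Note that $0\le k_d\le1/|d|$, and that $k_d(x)=0$ for $|x|>\delta+|d|$. Let $e_i=v_i^2/u_i$, with $e_i=0$ if $u_i=0$.

\begin{lemma}\label{lem:nec}
Almost surely $u_iv_i\ge0$ and $v_i^2\le2|u_i|$, so that $|e_i|\le2$. For $d>0$,
\begin{gather}
u_i\pi_i^d-d/2\le v_i\le u_i\pi_i^{-d}+d/2,\label{eq:BR}\\
(v_i-2d)\,\pi_i^d\le e_i\le(v_i+2d)\,\pi_i^{-d}.\label{eq:SP}
\end{gather}
Consequently we have the balance law
\begin{equation}\label{eq:balance}
\Big|\sum_iEe_i\Big|\le(\delta+3Nt)\max(p_t,p_{-t}).
\end{equation}
\end{lemma}

\begin{proof}
Comparison with abstention gives $v_i^2\le u_i(G_i(v_i)-G_i(0))$, which proves the first assertions. Comparison with $v_i\pm d$ gives \eqref{eq:BR}.

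By sign reversal it suffices to prove the left inequality in \eqref{eq:SP}. It is trivial if $u_i=0$. Suppose $u_i>0$. The inequality is clear if $\pi_i^d\le v_i/u_i$. Otherwise, multiplying \eqref{eq:BR} by $v_i/u_i$ gives $v_i\pi_i^d\le e_i+d\pi_i^d/2$.

Suppose $u_i<0$, so that we need $|e_i|\le(|v_i|+2d)\pi_i^d$. If $|v_i|<d$, comparison with abstention gives $v_i^2\le2d|u_i|\pi_i^d$. If $|v_i|\ge d$, then by \eqref{eq:BR},
\[
v_i^2\le(|v_i|+d)(|v_i|-d/2)\le(|v_i|+d)|u_i|\pi_i^d .
\]

Finally, sum \eqref{eq:SP} with $d=t$. Since $\sum_iE[v_i\pi_i^{\pm t}]=E[Vk_{\pm t}(V)]$ has absolute value at most $(\delta+t)p_{\pm t}$, we obtain \eqref{eq:balance}.
\end{proof}

\subsection{\emph{A Priori} Bounds}

\begin{lemma}\label{lem:apriori}
(i) $E(1-|\Psi(V)|)\le2p_t$.

(ii) If $p\ge p_t$ and $p,b>0$, then $E(1-\Psi(V))\le2P\{V<pb\}+2/b$.

(iii) If $p_t\le N^{-10}$, then $P\{V\le0,\ \sum_iu_i^+\ge1\}\lesssim B^{-2}$.
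\end{lemma}

\begin{proof}
(i) For $x\ge0$, concavity and $\delta\le1$ give $\Psi(x+t)-\Psi(x)\ge t(1-\Psi(x))$. Concavity and oddness give $k_t(-x)\ge k_t(x)$. Hence $1-|\Psi|\le2k_t$.

(ii) If $pb\ge1$, then $\Psi(V)=1$ whenever $V\ge pb$. Otherwise $p_t<1/b$, and we use (i).

(iii) Let $d=N^{-4}$. When $|u_i|\le B$, \eqref{eq:BR} gives $v_i\ge-B\pi_i^t-t$. Therefore
\[
P\{V<-d\}\le B^{-2}+N(Bp_t+t)/d\lesssim B^{-2}.
\]
On $[-d,0]$ we have $1\le(1-|\Psi|)+2dk_d$. By (i) and \eqref{eq:BR},
\[
P\Big\{-d\le V\le0,\ \sum_iu_i^+\ge1\Big\}\le2p_t+2d\sum_iE[u_i^+\pi_i^d]\le2p_t+\sum_i(2dE|v_i|+d^2),
\]
which is $O(N^{-3})$.
\end{proof}

\section{Consensus Estimates}\label{sec:consensus}

\begin{lemma}\label{lem:consensus}
Let $|d|\ge t$. Then
\begin{equation}\label{eq:consensus}
\sum_iE\Big(\sqrt{\pi_i^d}-\sqrt{p_d}\Big)^2\le40Lp_d+t .
\end{equation}
Moreover, let $w_i$ be a function of $\omega_i$ with $|w_i|\le B$, and let $W=\sum_iw_i$. There is a number $\beta$ such that
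\begin{equation}\label{eq:linear}
|\beta|\lesssim(p_d+t)\sqrt{L\var W},\qquad
E\Big|\sum_iw_i\pi_i^d-p_dW-\beta\Big|\lesssim(p_d+t)BL .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $p_d>0$. Put $g=k_d(V)/p_d$ and $g_i=E[g\mid\omega_i]$. By independence $E\prod_ig_i=1$, so Jensen's inequality gives $E[g\log(\prod_ig_i/g)]\le0$. Thus
\[
\sum_iE[g_i\log g_i]\le E[g\log g]\le\log\frac1{|d|p_d}.
\]
Now use $(\sqrt x-1)^2\le x\log x-x+1$ with $x=g_i$, and $x\log(1/x)\le40Lx+N^{-40}$ with $x=|d|p_d$. This gives \eqref{eq:consensus}.

Let $\gamma_i=\sqrt{\pi_i^d}-\sqrt{p_d}$. Then $\pi_i^d=p_d+2\sqrt{p_d}\gamma_i+\gamma_i^2$, and so $2\sqrt{p_d}E\gamma_i=-E\gamma_i^2$. Take $\beta=2\sqrt{p_d}\sum_i\operatorname{cov}(w_i,\gamma_i)$, which is bounded as claimed by Cauchy--Schwarz. The random variable in \eqref{eq:linear} equals
\[
2\sqrt{p_d}\sum_i(w_i\gamma_i-E[w_i\gamma_i])+\sum_i(w_i\gamma_i^2-Ew_i\,E\gamma_i^2).
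\]
By \eqref{eq:consensus}, the first part has standard deviation $O((p_d+t)B\sqrt L)$ and the second has $L^1$ norm $O((p_d+t)BL)$.
\end{proof}

\section{Unbalanced Populations}\label{sec:unbalanced}

\begin{proposition}\label{prop:landslide}
There is an absolute constant $C_1\ge1$ such that \eqref{eq:main} holds whenever $|M|\ge C_1\Sigma\sqrt L$, with or without \eqref{D}.
\end{proposition}

\begin{proof}
Assume $M>0$, so that $M\asymp R$. By \eqref{eq:U}, $P\{U\le M/2\}$ is negligible. It remains to show that $E(1-\Psi(V))$ is negligible. If $p_t\le N^{-10}$, this follows from Lemma~\ref{lem:apriori}(i) and (iii).

Otherwise apply \eqref{eq:linear} with $d=t$ and $w_i=\bar u_i$. Since $\var W\le(\Sigma+2)^2$, we have $|\beta|\le p_tM/4$ if $C_1$ is large. Outside an event of negligible probability, all $|u_i|\le B$, $U>M/2$, and the error in \eqref{eq:linear} is at most $p_tM/16$. Then \eqref{eq:BR} gives
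\[
V\ge p_t\,(M/2-M/4-M/16)-Nt\ge p_tM/8 .
\]
Lemma~\ref{lem:apriori}(ii) completes the proof.
\end{proof}

\section{Approximate Proportionality}\label{sec:prop}

Until the end of the proof of Theorem~\ref{thm:main} we assume $|M|<C_1\Sigma\sqrt L$. Then $B^{10}/\sqrt L\lesssim\Sigma\lesssim B^{10}$. Put
\[
\sigma=\Sigma/\sqrt N\in[N^{-1/2},1],\qquad p=\max(p_t,p_{-t}),\qquad T_\pm=\sum_iE\bar u_i^\pm .
\]
By \eqref{D} and Lemma~\ref{lem:U}, $T_++T_-\ge aN\sigma/2-1$, while $|T_+-T_-|\le|M|+1\lesssim\sigma\sqrt{NL}$. Hence
\begin{equation}\label{eq:T}
T_+\asymp T_-\gtrsim N\sigma .
\end{equation}
The sums $\sum_iu_i^\pm$ have variance at most $N\sigma^2$, so both exceed $1$ with probability $1-O(1/N)$. If $p\le N^{-10}$, Lemma~\ref{lem:apriori}(iii) and its mirror image would make both $P\{V\le0\}$ and $P\{V\ge0\}$ small. Therefore
\[
p>N^{-10}.
\]

\subsection{The proportionality rule}

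\begin{lemma}\label{lem:coarse}
For $d\ge t$ we have $p_d\le(1+N^{-1/3})p+O(d/\sigma)$.
\end{lemma}

\begin{proof}
Inequality \eqref{eq:BR} at the scales $d$ and $t$ gives $\bar u_i^+\pi_i^d\le\bar u_i^+\pi_i^{-t}+d$. Sum, take expectations, and apply \eqref{eq:linear} to both sides with $w_i=\bar u_i^+$. This gives
\[
p_dT_+\le pT_++O\big((p_d+p)\Sigma\sqrt L\big)+Nd .
\]
Divide by $T_+$ and use \eqref{eq:T}.
\end{proof}

Define $h_i\ge0$ by $v_i=pu_ih_i$, with $h_i=1$ if $u_i=0$.

\begin{lemma}\label{lem:h}
$\sum_iE\big[|\bar u_i|(\sqrt{h_i}-1)^2\big]\lesssim BL$.
\end{lemma}

\begin{proof}
For $u_i\ne0$ put
\[
\alpha_i=\Big|\sqrt{\pi_i^t}-\sqrt{p_t}\Big|+\Big|\sqrt{\pi_i^{-t}}-\sqrt{p_{-t}}\Big|+\sqrt{t/|u_i|},
\]
and put $\alpha_i=0$ otherwise. By \eqref{eq:consensus}, $\sum_iE[|\bar u_i|\alpha_i^2]\lesssim pBL$. For $u_i>0$, \eqref{eq:BR} gives
\[
\sqrt{p_t}-\alpha_i\le\sqrt{ph_i}\le\sqrt{p_{-t}}+\alpha_i .
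\]
For $u_i<0$ the same holds with $p_t$ and $p_{-t}$ exchanged. Thus $\Delta=|\sqrt{p_t}-\sqrt{p_{-t}}|$ is at most $2\alpha_i$ either for all positive values or for all negative values. By \eqref{eq:T}, $\Delta^2(T_++T_-)\lesssim pBL$. The lemma follows because $|\sqrt{ph_i}-\sqrt p|\le\Delta+\alpha_i$.
\end{proof}

\subsection{Consequences}

Call voter $i$ a \emph{moderate} if $|u_i|\le B$ and $|u_i|(\sqrt{h_i}-1)^2\le B^3$, and an \emph{extremist} otherwise. Let $I_i$ be the indicator that she is a moderate. By Lemmas~\ref{lem:U} and~\ref{lem:h}, the expected number of extremists is
\begin{equation}\label{eq:lambda}
\lambda=\sum_iE(1-I_i)\lesssim L/B^2 .
\end{equation}
Put
\[
y_i=I_iu_ih_i,\qquad Y=\sum_iy_i,\qquad m=EY,\qquad s^2=\var Y .
\]
Then $|y_i|\le4B^3$, and $V=pY$ when there is no extremist.

\begin{proposition}\label{prop:moderates}
We have $|m|\lesssim\Sigma\sqrt L$, and
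\begin{gather}
\sum_iE(y_i-u_i)^2\le B^5,\label{eq:L2}\\
p^{-2}\sum_iE[I_ie_i]=2m-M+O(B^4).\label{eq:half}
\end{gather}
In particular, $\var(Y-U)\le B^5$ and $s\asymp\Sigma$.
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{eq:chi}
\sum_iE\big[I_i|u_i|(h_i-1)^2\big]\lesssim B^3L .
\end{equation}
Where $h_i\le16$, use $(h_i-1)^2\le25(\sqrt{h_i}-1)^2$ and Lemma~\ref{lem:h}. Where $h_i>16$, \eqref{eq:SP} gives
\[
p^2|u_i|(h_i-1)^2\le|e_i|\le(|v_i|+2t)\pi_i^*,\qquad\pi_i^*=\max(\pi_i^t,\pi_i^{-t}).
\]
The part with $|v_i|\le t$ contributes at most $6Nt/p\le1$ to \eqref{eq:chi}. If $|v_i|>t$, then \eqref{eq:BR} gives $\pi_i^*\ge ph_i/2>8p$, so $\pi_i^*\lesssim\sum_\pm(\sqrt{\pi_i^{\pm t}}-\sqrt{p_{\pm t}})^2$. A moderate has $|v_i|\le4pB^3$, so by \eqref{eq:consensus} this part contributes $O(B^3L)$. This proves \eqref{eq:chi}.

For the extremists, $\sum_iE[(1-I_i)u_i^2]\le2+B^2\lambda\lesssim L$. By Cauchy--Schwarz, $\sum_iE[(1-I_i)|u_i|]\le1$. The first of these bounds and \eqref{eq:chi} give \eqref{eq:L2}. The second, together with \eqref{eq:chi} and the identity
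\[
p^{-2}e_i=2u_ih_i-u_i+u_i(h_i-1)^2,
\]
gives \eqref{eq:half}.

Finally, by \eqref{eq:BR}, $pm$ lies between $\sum_iE[I_iu_i\pi_i^t]-Nt$ and $\sum_iE[I_iu_i\pi_i^{-t}]+Nt$. Both are $O(p\Sigma\sqrt L)$, by \eqref{eq:linear} with $w_i=I_iu_i$.
\end{proof}

Reversing signs if necessary, we assume $m\ge0$ and put $z=m/s$. Thus $0\le z\lesssim\sqrt L$.

\section{Concentration and Local Estimates}\label{sec:local}

We use Cram\'er's change of measure. For $|\zeta|\le z/s$, let $Q(\zeta)=Ee^{\zeta(Y-m)}$, and let $P_\zeta$ have density $e^{\zeta(Y-m)}/Q(\zeta)$ with respect to $P$. The $\omega_i$ remain independent under $P_\zeta$. Since $|\zeta y_i|$ is small, the law of each changes by a factor between $\frac12$ and $2$. Hence $\var_\zeta Y\le2s^2$ and $|(\log Q)'''|\lesssim B^3s^2$. As $B^3z^3/s$ is small, Taylor's theorem gives
\begin{equation}\label{eq:tilt}
Q(\zeta)\asymp e^{\zeta^2s^2/2},\qquad E_\zeta Y=m+\zeta s^2+O(B^3L).
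\end{equation}

\begin{lemma}\label{lem:local}
Let $|\zeta|\le z/s$. For every interval $J$ and every voter $j$,
\begin{equation}\label{eq:upper}
P_\zeta(V/p\in J\mid\omega_j)\lesssim(|J|+\sigma)/s .
\end{equation}
There is a constant $A=A(a)\ge1$ such that, if $|J|=A\sigma$ and all points of $J$ are within $2s$ of $E_\zeta Y$, then
\begin{equation}\label{eq:lower}
P_\zeta\{V=pY,\ Y\in J\}\gtrsim\sigma/s .
\end{equation}
\end{lemma}

\begin{proof}
We use the classical reduction to a sum of random signs. Generate each $\omega_i$ by drawing two independent copies $\omega_i',\omega_i''$ and choosing one by a fair coin. Call the pair \emph{good} if both copies are moderates and
\[
a\sigma/4\le|y_i'-y_i''|\le9\sigma/a .
\]
First work under $P$, with $i$ uniformly random. The variable $\xi=|u_i'-u_i''|/\sigma$ has $E\xi^2=2$ and, by \eqref{D}, $E\xi\ge a$. Hence $P\{\xi\ge a/2\}\ge a^2/8$ by Cauchy--Schwarz, and $P\{\xi>8/a\}\le a^2/32$. By \eqref{eq:lambda} and \eqref{eq:L2}, the chance that a copy is an extremist or has $|y_i-u_i|>a\sigma/8$ is $O(\lambda+B^5/\Sigma^2)$. So the expected number of good pairs is at least $a^2N/16$.

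Under $P_\zeta$ this expectation is at least $a^2N/64$. By Chebyshev's inequality there are at least $a^2N/128$ good pairs, not counting pair $j$, except with probability $O(1/N)$.

Condition on all the pairs and on the coins of the pairs that are not good. For \eqref{eq:upper}, condition also on coin $j$. When there are enough good pairs, $V/p$ is a constant plus a sum of $\asymp N$ independent random signs with coefficients $\asymp\sigma$. Its standard deviation is $\asymp s$. By the Berry--Esseen theorem, its distribution function is within $O(N^{-1/2})=O(\sigma/s)$ of the corresponding normal one. This proves \eqref{eq:upper}.

For \eqref{eq:lower}, with probability at least $\frac12$ the conditioning leaves enough good pairs, selects no extremist, and puts the conditional mean of $Y$ within $3s$ of $E_\zeta Y$. The normal probability of $J$ is then at least $c_1A\sigma/s$, where $c_1>0$ depends only on $a$. For large $A$ this is more than twice the Berry--Esseen error.
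\end{proof}

\begin{corollary}\label{cor:p}
Let $\Gamma=\max(\delta,ps)$. Then $p\,\Gamma\gtrsim e^{-z^2/2}/\sqrt L$.
\end{corollary}

\begin{proof}
Take $d=Ap\sigma$ and $\zeta=-z/s$, so that $E_\zeta Y=O(B^3L)$. The representation of $\Psi$ by $\eta$ gives
\[
p_d\ge d^{-1}P\{\eta-d<V<\eta\}.
\]
By concavity, $P\{|\eta|\le ps/\sqrt L\}=\Psi(ps/\sqrt L)\ge ps/(\Gamma\sqrt L)$. Fix such an $\eta$ and let $J=(\eta/p-A\sigma,\eta/p)$. On $\{Y\in J\}$ we have $|\zeta Y|\lesssim1$, so $dP/dP_\zeta\asymp e^{-z^2/2}$ by \eqref{eq:tilt}. Now \eqref{eq:lower} gives $P\{V/p\in J\}\gtrsim e^{-z^2/2}\sigma/s$. Therefore $p_d\gtrsim e^{-z^2/2}/(\Gamma\sqrt L)$. Finally, $p_d\lesssim p$ by Lemma~\ref{lem:coarse}.
\end{proof}

\section{Balanced Populations: Proofs of Theorems~\ref{thm:main}--\ref{thm:EI}}\label{sec:balanced}

\subsection{Close elections}

Suppose that $e^{z^2/2}\le B^{1/4}$. By Corollary~\ref{cor:p}, $p\Gamma\ge B^{-1/3}$. If $ps\le1$, then $\Gamma\le1$, so $p\ge B^{-1/3}$ and $ps>1$, a contradiction. Hence $\Gamma=ps$ and $p^{-2}\le sB^{1/3}$. Combining \eqref{eq:half}, the balance law \eqref{eq:balance}, and $|e_i|\le2$, we get
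\[
|2m-M|\lesssim B^4+\frac1p+\frac\lambda{p^2}\lesssim\frac sB .
\]
The variable $D=Y-(U-M/2)$ has mean $m-M/2$ and variance at most $B^5$. Hence $E|D|+1/p\lesssim s/B$.

If there is no extremist and $|U-M/2|>|D|+1/p$, then $|V|>1\ge\delta$ and $\Psi(V)=\sgn(U-M/2)$. By \eqref{eq:lambda}, Markov's inequality, and \eqref{eq:U} with $x=sB^{-1/2}$, these conditions fail with probability $O(B^{-1/2})$. This proves \eqref{eq:main} in the present case.

\subsection{Lopsided elections}

Suppose now that $e^{z^2/2}>B^{1/4}$, that is, $z^2>\frac1{20}\log R$. By \eqref{eq:U} and $\var(Y-U)\le B^5$, the probability that $Y<m/2$ is negligible. By Lemma~\ref{lem:apriori}(ii), so is $E(1-\Psi(V))$. We must show that $P\{U\le M/2\}$ is negligible too.

Let $\ell=\kappa\log R/\sqrt L$. Since $\log R\le L$ and $z\lesssim\sqrt L$, we can choose the constant $\kappa>0$ so that $\ell\le z/2$ and $e^{\ell z}\le B$. By \eqref{eq:U}, the next proposition completes the proof of Theorem~\ref{thm:main}.

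\begin{proposition}
$M\ge\ell s/2$.
\end{proposition}

\begin{proof}
Let $\tau=p\sigma/L$, so that $t\le\tau\le p$. Take $d=-t$ if $\delta>\tau$, and $d=\tau$ otherwise. Write $k=k_d$ and $\varrho=\max(\delta,\tau)$. In both cases $k$ is nonincreasing on $[\tau,\infty)$, and
\begin{equation}\label{eq:kernel}
p_d\le p\,(1+O(1/L)),\qquad k(x)\lesssim\varrho^{-1}\one\{|x|\le2\varrho\}.
\end{equation}
Here we used Lemma~\ref{lem:coarse} when $d=\tau$, and the Lipschitz bound on $\Psi$ when $d=-t$.

\emph{Step 1.} We claim that
\begin{equation}\label{eq:step1}
2m-M\le p^{-1}E[Yk(V)]+O(B^4).
\end{equation}
By \eqref{eq:half}, it suffices to show that $\sum_iE[I_ie_i]\le pE[Yk(V)]+O(p^2L)$. If $d=-t$, sum the upper bound in \eqref{eq:SP} over the moderates. If $d=\tau$, use the balance law, and apply the lower bound in \eqref{eq:SP} to the extremists:
\[
\sum_iE[I_ie_i]\le(\tau+3Nt)p-E[(V-pY)k(V)]+2\tau\sum_iE[(1-I_i)\pi_i^\tau].
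\]
Here $|E[Vk(V)]|\le2\tau p_\tau\lesssim p^2$. Also $\pi_i^\tau\le2p_\tau+2(\sqrt{\pi_i^\tau}-\sqrt{p_\tau})^2$, so the last sum is $O(pL)$ by \eqref{eq:consensus} and \eqref{eq:lambda}. This proves the claim.

\emph{Step 2.} Let $b=2m-\ell s=m+(z-\ell)s$. We claim that
\begin{equation}\label{eq:step2}
E[(Y-b)^+k(V)]\lesssim ps .
\end{equation}
Since $z$ is large, Chebyshev's inequality and \eqref{eq:lambda} give $P\{\tau\le V\le pb\}\ge\frac12$. By monotonicity, $k(pb)\le2p_d$. The event that there is no extremist therefore contributes at most $k(pb)E(Y-b)^+\le2p_ds$.

On the complementary event take $\zeta=(z-\ell)/s$, and use $(Y-b)^+\le se^{\zeta(Y-b)}$. By \eqref{eq:kernel} and \eqref{eq:upper},
\[
E_\zeta[k(V)\mid\omega_j]\lesssim\frac1\varrho\min\Big(1,\frac{\varrho+p\sigma}{ps}\Big)\lesssim\frac L\Gamma .
\]
So this event contributes at most
\[
s\,Q(\zeta)e^{-\zeta(b-m)}\sum_jE_\zeta[(1-I_j)k(V)]\lesssim s\,e^{-(z-\ell)^2/2}\,\frac{\lambda L}\Gamma .
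\]
By Corollary~\ref{cor:p}, $e^{-(z-\ell)^2/2}\le Be^{-z^2/2}\lesssim Bp\Gamma\sqrt L$. The contribution is thus $O(psL^{5/2}/B)$, which proves \eqref{eq:step2}.

\emph{Step 3.} By \eqref{eq:kernel}, \eqref{eq:step2} and $0\le b\lesssim s\sqrt L$,
\[
E[Yk(V)]\le bp_d+O(ps)\le pb+O(ps).
\]
Substituting in \eqref{eq:step1} gives $M\ge(\ell-O(1))s$. Since $\ell\ge\kappa C_0$, the proposition follows when $C_0$ is large.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:EI}}

By Lemma~\ref{lem:U} with $x=\sqrt R$, the signs of $U-M/2$ and $U^*-M/2$ differ with probability $O(R^{-1/2})$. So by Theorem~\ref{thm:main}, $E|\Psi(V)-\sgn(U^*-M/2)|^2$ is negligible. We also have $E|U-U^*|\lesssim1$ and $E(U^*)^2\lesssim R^2$. By Cauchy--Schwarz, $EI$ differs negligibly from
\[
\frac12-\frac{E[U^*\sgn(U^*-M/2)]}{2E|U^*|}
=\frac{E[\,|U^*|;\ U^*\text{ lies between }0\text{ and }M/2\,]}{E|U^*|}=\Lambda(|M|/\Sigma).
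\]
\qed

\section{Inefficient Equilibria: Proofs of Theorems~\ref{thm:sharp}--\ref{thm:wrong}}\label{sec:examples}

In both constructions we choose the votes first and define the values by the first-order condition. We then check that each vote is a global optimum. Notation is local to each subsection.

\subsection{Proof of Theorem~\ref{thm:sharp}}

Here rare extremists overshoot the margin, so that ties occur mainly when the moderates are unusually favorable to the leading side.

\emph{The votes.} Rescale so that $\delta\le1$. Put $n=N-1$, $s=\sqrt n$, $L=\log N$, and
\[
w=\tfrac12\sqrt L,\qquad\theta=\frac{4\log r}{\sqrt L},\qquad z=w+\theta,\qquad y=(z+w)s .
\]
Each voter is an extremist with probability $1/(rn)$, and then casts $-y$. Otherwise she casts $z/s+\xi$, where $\xi$ is standard normal conditioned on $|\xi|\le L$. Let $S$ be the total of $n$ such votes, and let $f$ be the density of $\eta-S$ on $[-N,N]$, so that $G_i'=2f$ there. A voter who casts $x$ is given the value $u=x/f(x)$.

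Let $q_j$ be the probability of $j$ extremists among $n$ voters. On $[-N,N]$, samples with $j>n/2$ contribute nothing, and
\begin{equation}\label{eq:mixture}
f(x)=\sum_{j\le n/2}\frac{q_j}{\sqrt{n-j}}\,E\phi\Big(\frac{x-\eta+(n-j)z/s-jy}{\sqrt{n-j}}\Big)+O(N^{-10}).
\end{equation}
The derivative of the error is also $O(N^{-10})$. To see this, replace the truncated normal densities by $\phi$ one at a time. The difference of the two densities and its distributional derivative both have total mass $O(e^{-L^2/2})$ in absolute value, and the convolution of the other factors is bounded by $1$.

Suppose $|x|\le2L$. The term $j=1$ is asymptotic to $\phi(w)/(rs)$, where $\phi(w)\asymp N^{-1/8}$. The term $j=0$ is smaller by a factor $O(1/r)$, since $\phi(z)\le r^{-2}\phi(w)$. The terms $j\ge2$ total $O(N^{-1}/s)$, since their arguments are below $-3w+1$. Differentiating the terms gives $f'/f=(w+o(1))/s$. With $p=f(0)$, a moderate's value therefore satisfies
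\[
pu=x-(w+o(1))\,x^2/s .
\]
Also $f(-y)\sim\phi(w)/s\sim rp$, so an extremist has $pu\sim-y/r$.

\emph{Optimality.} All values are $o(N^2)$, so votes outside $[-N,N]$ are worse than abstention. On $[-N,N]$ we have $|f'|\lesssim s^{-2}$. A moderate has $|u|s^{-2}\lesssim LrN^{1/8}/s=o(1)$. Her payoff is therefore strictly concave, and her vote is its unique maximizer.

For an extremist casting $-x$, the derivative of the payoff in $x$ is $2(yf(-x)/f(-y)-x)$. For $x\ge(z+1)s$, every term of \eqref{eq:mixture}, evaluated at $-x$, decreases in $x$. On $[(z+1)s,y+s]$ the term $j=0$ decreases at a rate much larger than $N^{-10}$. So the payoff increases on $[(z+1)s,y]$ and decreases on $[y,N]$. A choice $x\le(z+1)s$ raises $G_i$ by at least $2\Phi(-1)-o(1)$, and saves at most $y^2=|u|\,yf(-y)=o(|u|)$. Hence $-y$ is optimal. The extremist's value lies outside the moderates' range, so the value determines the vote and the equilibrium is pure.

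\emph{The outcome.} The formulas for the values give
\[
pM=(\theta+o(1))s,\qquad p\Sigma\sim s,\qquad pE|u_i-Eu_i|\to\sqrt{2/\pi}.
\]
Thus \eqref{D} holds with $a=\frac12$. Also $p(E\max_iu_i^2)^{1/2}\asymp yr^{-3/2}$, so $R\asymp(1+\theta)r^{3/2}/w$, and $r\le R\le r^2$.

With probability $1-O(1/r)$ there is no extremist and $V\ge1$, so that $\Psi(V)=1$. By the Berry--Esseen theorem,
\[
P\{U<M/2\}\ge\Phi(-\theta/2-1)-O(w/r).
\]
The main term is $\gtrsim e^{-\theta^2/4}=\exp(-4(\log r)^2/L)\ge r^{-1/4}$, which dominates both errors. This proves the lower bound. If $\theta\to0$, then $E[U\Psi(V)]=M+O(\Sigma/\sqrt r)=o(\Sigma)$, so $EI\to\frac12$. \qed

\subsection{Proof of Theorem~\ref{thm:wrong}}

Here the vote total stays near the integers, and the supporters of $+1$ are too small to move it appreciably.

\emph{The votes.} Let $n$ be large and even. Rescale so that $\delta=n^{-4}$, and write $\psi=\Psi'$. Then $\psi(-\delta/2)\asymp n^4$ and $\|\psi'\|_\infty\asymp n^8$. Put
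\[
s=\tfrac12\sqrt n,\quad m=\lfloor s\sqrt{\log n}\rfloor,\quad y=\lfloor1.8m\rfloor,\quad\lambda_2=n^{-1/10},\quad\lambda_1=3\lambda_2 .
\]
There are $n$ \emph{small opponents}, each active with probability $\frac12$, and two \emph{large opponents}, active with probabilities $\lambda_1$ and $\lambda_2$. An inactive opponent has value $0$ and abstains. There are also $n^{12}$ \emph{supporters} with deterministic values.

Let $T$ be $n/2+m$ minus the number of active small opponents, and let $b(k)=P\{T=k\}$. By Stirling's formula,
\[
b(0)\asymp n^{-1},\qquad b(y)\asymp n^{-0.82},\qquad b(2y)\asymp n^{-3.88}.
\]
For $j=1,2$ put
\[
c_j(k)=(1-\lambda_{3-j})b(k)+\lambda_{3-j}b(k+y),\qquad\beta_j=\tfrac12\big(c_j(y)+c_j(y+1)\big)\sim b(y).
\]
Define offsets $-\delta<\epsilon_1<\epsilon_{12}<-\delta/2$ by
\[
\lambda_1b(2y)\psi(\epsilon_{12})=2\beta_2,\qquad
(1-\lambda_2)b(y)\psi(\epsilon_1)+\lambda_2b(2y)\psi(\epsilon_{12})=2\beta_1 .
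\]
This is possible because the equations require $\psi(\epsilon_{12})\asymp n^{3.16}$ and $\psi(\epsilon_1)\to\frac43$. Let $\epsilon_2=-\delta$ and $\epsilon_\emptyset=\epsilon_1+\epsilon_2-\epsilon_{12}\in(-\frac32\delta,-\delta)$.

An active small opponent casts $-1$. Large opponent $j$, if active, casts $-y+\epsilon_j-\epsilon_\emptyset$. The supporters cast equal shares of $n/2+m+\epsilon_\emptyset$. If $J$ is the set of active large opponents, then
\[
V=T-|J|y+\epsilon_J .
\]
Each supporter and each active opponent is given as value her vote divided by her pivotality $\frac12E[\psi(V)\mid\text{her vote}]$. The pivotality of large opponent $j$ is $\beta_j$. That of a supporter is $p=\lambda_1\beta_1\asymp n^{-0.92}$, since $\psi(V)=0$ unless $1\in J$. Conditioning on a small opponent's being active multiplies the law of $T$ by $1+2(m-T)/n$. Her pivotality is therefore
\[
p\,\big(1+2(m-\bar y)/n\big),\qquad\text{where }\bar y=y(1+\lambda_2\beta_2/p)\sim2.4m .
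\]

\emph{Optimality.} A supporter's value is $O(n^{-10})$, so her payoff is concave and her vote is optimal.

Consider an active opponent with value $-w$. She buys $k_0+O(\delta)$ negative votes, where $k_0$ is $1$ or $y$. Let $T'$ be the integer nearest to the total of the other voters, so that $V=T'-k_0+\epsilon_J$. For integers $k\ge0$ let
\[
H(k)=2wP\{T'\le k\}-w-k^2,
\]
so that $H(k)-H(k-1)=2wP\{T'=k\}-(2k-1)$. We claim that
\begin{equation}\label{eq:gap}
H(k_0)-H(k)\gtrsim k_0n^{-1/2}\qquad\text{for all }k\ne k_0 .
\end{equation}
For a small opponent, $w\sim1/p$, and $P\{T'=k\}\sim\frac43p$ uniformly for $0\le k\le n^{0.47}$. The increments there are $\frac83+o(1)-(2k-1)$. For larger $k$ the cost $k^2$ far exceeds $2w$.

For large opponent $j$, we have $P\{T'=k\}=c_j(k)$ and $w=(y+O(\delta))/\beta_j$. The function $c_j$ is nonincreasing for $k\ge m$, and $c_j(y)/c_j(y+1)-1\asymp\sqrt{(\log n)/n}$. So the increments exceed $yn^{-1/2}$ for $m\le k\le y$, and are below $-yn^{-1/2}$ for $k>y$. A choice $k<m$ forfeits at least $w/2$ and saves at most $y^2=o(w)$. This proves \eqref{eq:gap}.

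We have $1+\Psi(\epsilon_J)\le\delta\psi(\epsilon_{12})\lesssim n^{-0.84}$ and $wP\{T'=k_0\}\asymp k_0$. Hence the prescribed vote earns $H(k_0)+O(k_0n^{-0.84})$. Suppose she buys $x$ more negative votes, where $x$ may be negative. Define the integer $k$ by
\[
k-k_0-3\delta\le x<k-k_0+1-3\delta .
\]
We may assume $0\le k\le n$, since other choices are worse than abstention. She now loses whenever $T'>k$, so she earns at most $H(k)+O(n\delta)$. By \eqref{eq:gap}, only $k=k_0$ remains.

On $[-\delta/2,1-3\delta)$ her payoff is concave in $x$, because $\Psi$ is convex on $(-\infty,0]$. So $x=0$ is optimal there. For $-3\delta\le x<-\delta/2$, the outcome $\Psi$ rises by a constant on the event $\{T'=k_0,\ J\ne\emptyset\}$, which has probability $(1-o(1))P\{T'=k_0\}$. She loses $\gtrsim k_0$ and saves $O(k_0\delta)$. Thus the votes form an equilibrium.

\emph{The outcome.} Adding up the values gives
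\[
pM=\frac n2+m-\frac{n/2}{1+2(m-\bar y)/n}+O(\lambda_2^2y)=2m-\bar y+o(m)\sim-0.4m,
\]
and $p\Sigma\sim s$. Hence $M/\Sigma\to-\infty$. But $P\{\Psi(V)=1\}\to1$, so $EI\to1$. Finally, $p\max_i|u_i|\lesssim\lambda_2y$, so $R\gtrsim n^{1/10}$, while $N\sim n^{12}$. \qed

\section{Conclusion}

Under the dispersion condition, and when $\log R/\sqrt{\log N}$ is large, QV counts the unexpected part of the aggregate value in full and the expected part at one half. Its limiting inefficiency is at most $\Lambda^*$, with or without smoothing. We have not determined the best constant $c$ in \eqref{eq:main} or the weakest substitute for \eqref{D}, and Theorem~\ref{thm:wrong} is proved only for smoothed payoff functions. Our results concern outcomes. They do not give the pointwise description of strategies that Lalley and Weyl obtain in their setting, and they leave open those authors' conjecture on uniqueness.

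\appendix

\section{Proof of Proposition~\ref{prop:exist}}\label{app:exist}

We use the following case of Theorem 1 of Milgrom and Weber (1985): a game with finitely many players, compact metric type and action spaces, independent types, and continuous payoffs has an equilibrium in mixed strategies.

In the $k$th approximating game, clip the values to $[-k,k]$. Use $\Psi_k=\Psi$ if $\Psi$ is smoothed, and $\Psi_k(x)=\max(-1,\min(1,kx))$ otherwise. Votes of size above $\sqrt{2k}$ are worse than abstention, so this game has an equilibrium $(u_i^k,v_i^k)_i$.

Since $(v_i^k)^2\le2|u_i^k|$, the laws of these pairs are tight. Pass to a subsequence and apply Skorokhod's representation to each voter separately. We obtain $(u_i^k,v_i^k)\to\omega_i=(u_i,v_i)$ almost surely and in $L^2$, independently across voters. The relations $u_iv_i\ge0$ and $v_i^2\le2|u_i|$ persist. Along a further subsequence, $\Psi_k(V^k)$ converges weakly in $L^2$ to some $\Theta\in[-1,1]$, and $\Theta=\Psi(V)$ wherever $\Psi$ is continuous at $V$.

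Choose a countable dense set of numbers $d$ with $P\{V=-d\}=0$. Passing to the limit in the equilibrium inequalities gives, almost surely and for all these $d$,
\begin{equation}\label{eq:limit}
u_iE[\Psi(V+d)-\Theta\mid\omega_i]\le2dv_i+d^2 .
\end{equation}
By monotonicity of $\Psi$, this extends to all real $d$. So the limit is an equilibrium if $\Theta=\Psi(V)$ almost surely. This settles the smoothed case.

For $\Psi=\sgn$ it suffices to show that $P\{V=0\}=0$. Letting $d\to0$ with the sign of $u_i$ in \eqref{eq:limit} shows that $\Theta=\sgn u_i$ on $\{V=0,u_i\ne0\}$. Hence in a tie no two values have opposite signs, and so all votes are zero.

Suppose that ties have positive probability, and let voters 1 and 2 have densities as in the statement. Then every voter abstains with positive probability. By symmetry we may assume $P\{v_1=0,u_1>0\}>0$. It follows that $v_2<0$ almost surely on $\{u_2<0\}$. On $\{v_1=0,u_1>0\}$, inequality \eqref{eq:limit} gives, for $d>0$,
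\[
2u_1P\{-d<v_2<0\}\prod_{j>2}P\{v_j=0\}\le d^2 .
\]
Thus $P\{-d<v_2<0\}=O(d^2)$. On the other hand, for $u_2<0$, inequality \eqref{eq:limit} with $d=|v_2|/2$ gives
\[
\tfrac34v_2^2\le2|u_2|\,F\big(\sqrt{2|u_2|}\big),\qquad\text{where }F(x)=P\{0<V-v_2\le x\}.
\]
Since $F(0+)=0$, we have $v_2^2=o(|u_2|)$ as $u_2\uparrow0$. The lower bound on the density of $u_2$ now gives $P\{-d<v_2<0\}/d^2\to\infty$, a contradiction. \qed

\section{The Berry--Esseen Theorem}\label{app:BE}

Let $X_1,\dots,X_n$ be independent with mean zero and total variance $s^2>0$, and let $F$ be the distribution function of $s^{-1}\sum_iX_i$. For an absolute constant $C$,
\[
\sup_x|F(x)-\Phi(x)|+\int|F(x)-\Phi(x)|\,dx\le Cs^{-3}\sum_iE|X_i|^3 .
\]
See Chen, Goldstein and Shao (2011, Chapters 3 and 4). The integral is the minimum of $E|s^{-1}\sum_iX_i-Z|$ over couplings. If all $|X_i|\le x_0$, the right side is at most $Cx_0/s$.

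\end{document}
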